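\documentclass[amsmath,amssymb,aps,prb,10pt,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\zh}{\hat{\bm z}}

\begin{document}

\title{Typical and longest waiting times in Fibonacci-kicked staggered chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a tight-binding chain whose staggered potential is pulsed in Fibonacci order.
We ask how long a Bloch state needs to reach a given upper-band population $\mathcal P$.
For weak kicks of strength $\lambda$, this waiting time $\tau_{\rm F}$ was known at Bragg resonances and at special momenta where the kicks commute.
At the latter, $\ln\tau_{\rm F}$ is proportional to $1/\lambda$.
We prove that typical momenta obey a different law.
Outside a set of momenta whose measure vanishes with $\lambda$,
$\ln\tau_{\rm F}\simeq\pi^2\arcsin\sqrt{\mathcal P}/[2\lambda|\sin\theta|\ln(1/\lambda)]$,
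where $\theta$ is the free phase per step.
The additional logarithm comes from near resonances on many time scales, which add constructively at suitably chosen times.
We also prove that $\lambda|\sin\theta|\ln\tau_{\rm F}$ is bounded uniformly over all momenta.
On this scale, the special momenta are the slowest up to a constant factor, and typical momenta are faster by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A Fibonacci drive applies two kinds of pulses in an order that never repeats.
The propagators of successive Fibonacci words obey a two-term recursion.
In a two-level system, this recursion reduces to the trace map and has a conserved quantity~\cite{kohmoto1983,sutherland1986}.
The response is nevertheless not quasiperiodic in general~\cite{luck1988}.

Several works have examined how slowly such a drive acts.
Logarithmically slow relaxation has been found numerically in disordered spin chains~\cite{dumitrescu2018} and in free-fermion chains~\cite{ghosh2024}.
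At high frequency, free-fermion chains settle into long-lived steady states~\cite{nandy2018,maity2019}.
Maity \emph{et al.} estimated that the rotation axis of a momentum sector changes only after a time exponential in the squared frequency~\cite{maity2019}.
For almost every pair of pulses, the long-time distribution of the state is uniform whenever it exists, but the proof supplies no time scale~\cite{pilatowsky2023}.
Close to a finite rotation group, selected moments of this distribution have exponentially long lifetimes~\cite{peng2026}.

The closest work is that of Lee and Kim~\cite{lee2026}.
They studied a chain with a kicked staggered potential and asked when the upper-band population first reaches a value $\mathcal P$.
At a Bragg resonance of the kick sequence, they found Rabi oscillations with a period of order $1/\lambda$, where $\lambda$ is the kick strength.
At special momenta, where all kicks commute in the interaction picture, they obtained
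\begin{gather}\label{eq:special}
\ln\frac{\tau_{\rm F}}{T}=\frac{3\ln\phi\,\arcsin\sqrt{\mathcal P}}{\lambda}+\Or(1).
\end{gather}
Here, $T$ is the step duration and $\phi$ is the golden ratio.

These momenta have measure zero, and the detuning window in which Ref.~\cite{lee2026} guarantees the special-momentum dynamics is exponentially narrow.
Two questions therefore remain.
The first is what the waiting time is in the rest of the Brillouin zone, where the kicks do not commute.
The second is whether some momentum can be much slower than Eq.~\eqref{eq:special}.

We settle both questions for weak kicks, with complete proofs.
First, for all but a vanishing fraction of momenta, we find the running maximum of the population at all times, including its numerical coefficient.
The logarithm of the waiting time is of order $1/[\lambda\ln(1/\lambda)]$, so Eq.~\eqref{eq:special} is not typical.
Second, we bound the waiting time at every momentum by an exponential in the inverse commutator of the two step operators.
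Equation~\eqref{eq:special} shows that the order of this bound is optimal.

The first result has a counterpart in number theory.
Kesten proved that the discrepancy of $n$ points of a random circle rotation, multiplied by $n/(\ln n\ln\ln n)$, tends to $2/\pi^2$ in measure~\cite{kesten1964}; see Ref.~\cite{borda2023} for related limit laws.
The same coefficient appears below, although our rotation number is fixed, the momentum is random, and the sum is replaced by a noncommuting product.
We do not use Kesten's theorem.
We do use two established ideas: the comparison of the trace map with a toral automorphism~\cite{damanik2009}, and the truncation proof of weak laws with infinite mean~\cite{khintchine1935}.

Section~\ref{sec:model} introduces the model and the waiting time.
Section~\ref{sec:typical} treats typical momenta, and Sec.~\ref{sec:longest} proves the bound for all momenta.
Section~\ref{sec:conclusions} concludes, and the appendices contain the supporting derivations.

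\section{Model}
\label{sec:model}

We use the model of Ref.~\cite{lee2026}, a chain with hopping $J$ and a staggered potential of strength $\lambda$ that is pulsed at times $nT$ when $f_n=1$.
Each reduced momentum $k\in(-\pi,\pi]$ carries a two-level system with free evolution and kick
\begin{gather}
F=\exp(-i\theta\tau_z),\qquad K=\exp(-i\lambda\tau_x),\qquad \theta=-2JT\cos\frac k2 .
\end{gather}
The propagator through $n$ steps is $\mathcal U(n)=K^{f_n}F\cdots K^{f_1}F$.
The sequence $f_1f_2\cdots$ is the limit of the words $w_0=1$, $w_1=0$, $w_{m+1}=w_mw_{m-1}$.
Their lengths satisfy $L_0=L_1=1$ and $L_{m+1}=L_m+L_{m-1}$, so $\ln L_m=m\ln\phi+\Or(1)$.
We call $m$ the level.
The word propagators obey
\begin{gather}\label{eq:recursion}
U_0=KF,\qquad U_1=F,\qquad U_{m+1}=U_{m-1}U_m .
\end{gather}

Every time $n\geq1$ has a unique Zeckendorf expansion $n=L_{j_1}+\dots+L_{j_s}$ with $j_i\geq j_{i+1}+2$ and $j_s\geq1$~\cite{zeckendorf1972}.
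We refer to the $j_i$ as the digits of $n$.
The condition $n<L_{m+1}$ is equivalent to $j_1\leq m$.
Repeated use of the concatenation rule gives
\begin{gather}\label{eq:digits}
\mathcal U(n)=U_{j_s}\cdots U_{j_2}U_{j_1},
\end{gather}
so the highest digit acts first.
Choosing a time is thus the same as choosing a set of nonadjacent levels.

The system starts in the lower band, whose Bloch vector is $\zh$.
Let $d$ be the angular distance on the Bloch sphere, and let $\Theta(n)$ be the distance of the evolved Bloch vector from $\zh$.
The upper-band population, its running maximum, and the waiting time are
\begin{gather}
P(n)=\sin^2\frac{\Theta(n)}2,\qquad
P_{\max}(n)=\max_{n'\leq n}P(n'),\qquad
\tau_{\rm F}=T\min\{n:P(n)\geq\mathcal P\},
\end{gather}
where $0<\mathcal P<1$.

We write $U_m=x_m-i\bm u_m\cdot\bm\tau$ and identify it with the unit quaternion $x_m+\bm u_m$.
In this notation, $\exp(a\bm\nu)=\cos a+\bm\nu\sin a$ rotates the Bloch sphere by $2a$ about the unit vector $\bm\nu$.
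The conserved quantity of the trace map is
\begin{gather}\label{eq:kappa}
\kappa=|\bm u_{m-1}\times\bm u_m|=\sin\lambda\,|\sin\theta| .
\end{gather}
The group commutator of two consecutive word propagators rotates the Bloch sphere by $\pm4\arcsin\kappa$ about a fixed axis $\bm e$, and
\begin{gather}\label{eq:e_tilt}
|\bm e\cdot\zh|\leq\tan\lambda .
\end{gather}
Appendix~\ref{app:commutator} derives these facts.
We assume $\sin\theta\neq0$, since the case $\sin\theta=0$ is solved exactly in Ref.~\cite{lee2026}.
The special momenta of Eq.~\eqref{eq:special} have $|\sin\theta|=1$.

\section{Near resonances and the typical waiting time}
\label{sec:typical}

This section determines $P_{\max}$ at typical momenta.
We begin with the statement and its consequences.
Next, we follow an axis that consecutive word propagators nearly share.
We then show that the largest accessible polar angle equals the length of the path traced by this axis.

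Define
\begin{gather}
\ell=\ln\frac1\lambda,\qquad \delta=\sqrt{\frac{\ln\ell}{\ell}} ,
\end{gather}
and fix a compact interval $I$ of values of $\theta$ on which $\sin\theta\neq0$.
In this section and in Appendices~\ref{app:axis}--\ref{app:steering}, $\lambda$ is sufficiently small, and all implied constants depend only on $I$.
The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

Our first result is the following.
\emph{There is a set $I_\lambda\subset I$, whose complement in $I$ has measure $\Or(\delta)$, such that}
\begin{gather}\label{eq:envelope}
\arcsin\sqrt{P_{\max}(n)}=\min\left\{\frac\pi2,\ \frac{2}{\pi^2}\,\kappa\,\ell\,\ln n\right\}+\Or(\delta)
\end{gather}
\emph{for every $\theta\in I_\lambda$ and every $n\geq1$.}
For fixed $\mathcal P$, inverting Eq.~\eqref{eq:envelope} gives
\begin{gather}\label{eq:typical}
\ln\frac{\tau_{\rm F}}T=\frac{\pi^2\left[\arcsin\sqrt{\mathcal P}+\Or(\delta)\right]}{2\lambda\,|\sin\theta|\,\ln(1/\lambda)} .
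\end{gather}
Finitely many intervals $I$ cover all but an arbitrarily small fraction of the Brillouin zone, and the change of variable from $k$ to $\theta$ has an integrable density.
The fraction of the zone in which the leading term of Eq.~\eqref{eq:typical} misses by more than any fixed relative tolerance therefore tends to zero.
An exceptional set cannot be avoided, because Eq.~\eqref{eq:special} and the Bragg resonances violate Eq.~\eqref{eq:typical}.

For the proof, set
\begin{gather}\label{eq:scales}
\mu=\frac{4\ln\phi}{\pi^2},\qquad
M=\left\lceil\frac{2\pi}{\mu\,\ell\,\min_I\kappa}\right\rceil\asymp\frac1{\lambda\ell},\qquad
\rho=\sqrt{\frac\delta M}.
\end{gather}
The minimum in Eq.~\eqref{eq:envelope} saturates before time $L_M$, so only levels $m\leq M$ matter.
We will repeatedly use $\kappa M\ell=\Or(1)$ and $\lambda/\rho^2=\Or(\delta)$.

Without kicks, the rotation half-angles of two consecutive words are
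\begin{gather}\label{eq:free_orbit}
X^0_m=\bar\theta\,(L_m,L_{m-1}),\qquad X^0_{m+1}=AX^0_m,\qquad
A=\begin{pmatrix}1&1\\1&0\end{pmatrix},
\end{gather}
where $\bar\theta$ is the free phase.
We regard this orbit as lying on the torus $\mathbb R^2/\pi\mathbb Z^2$ and write $r_m$ for the distance of $X^0_m$ from the origin.
At a Bragg resonance, $r_m\to0$.
A level with small $r_m$ thus signals a near resonance.

With kicks, the axes of $U_m$ and $U_{m-1}$ differ.
Appendix~\ref{app:axis} defines a unit vector $\bm\nu_m$ that both operators nearly preserve.
It lies on the great circle perpendicular to $\bm e$, and we denote its angle along that circle by $\psi_m$.
Appendix~\ref{app:shadow} constructs $I_\lambda$ and assigns to each $\theta\in I_\lambda$ a slightly shifted free phase $\bar\theta$ such that, for $m\leq M$,
\begin{align}
U_m&=\exp(a_m\bm\nu_m)+\Or(\kappa/r_m),\qquad a_m=L_m\bar\theta+\Or(\delta\rho),\label{eq:local_form}\\
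\psi_{m+1}-\psi_m&=(-1)^m\kappa\,G(X^0_m)+\Or(\delta\kappa/r_m^2).\label{eq:axis_step}
\end{align}
The function $G$ is given in Eq.~\eqref{eq:G}.
It diverges as $r^{-2}$ at the origin, so the mean of $|G|$ diverges logarithmically.
This divergence produces the factor $\ell$.

Summing along the free orbit with the estimates of Appendix~\ref{app:statistics} gives, for all $m\leq M$,
\begin{gather}
\sum_{j<m}|\psi_{j+1}-\psi_j|=\mu\kappa\ell m+\Or(\delta),\label{eq:path_length}\\
\psi_m=\Or(\delta),\qquad d(\bm\nu_m,\zh)=\Or(\delta),\label{eq:confined}\\
\sum_{j\leq M}\frac{\kappa}{r_j}+\sum_{j\leq M,\ r_j\geq\delta}\frac{\kappa}{r_j^2}=\Or(\delta).\label{eq:nonresonant}
\end{gather}
The axis therefore travels a distance of order one while remaining close to $\zh$.
Almost all of this distance is covered at levels with $r_j<\delta$.

We first bound the polar angle from above.
Take $n<L_{m+1}$ and apply Eq.~\eqref{eq:digits}, descending from level $m$ to level $1$.
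At level $j$, we record the distance of the Bloch vector from $\bm\nu_j$.
Initially, this distance is $\Or(\delta)$.
Applying $U_j$ changes it by $\Or(\kappa/r_j)$ [Eq.~\eqref{eq:local_form}], and passing from $\bm\nu_j$ to $\bm\nu_{j-1}$ changes it by at most $|\psi_j-\psi_{j-1}|$.
Equations~\eqref{eq:path_length}--\eqref{eq:nonresonant} then give
\begin{gather}\label{eq:upper}
\Theta(n)\leq\mu\kappa\ell m+\Or(\delta).
\end{gather}

We next construct a time that attains this bound.
Call a maximal run of levels $m_-\leq j<m_+$ with $r_j<\delta$ a \emph{passage}, and let $\sigma=d(\bm\nu_{m_-},\bm\nu_{m_+})$ be its net axis displacement.
Appendix~\ref{app:steering} proves two properties.
First, a passage lasts $\Or(\ell)$ levels, and replacing the path length within each passage by $\sigma$ causes a total error $\Or(\delta)$.
Second, each passage is followed by a block of $\Or(\ln\ell)$ levels that can be used for steering.
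A suitable set of nonadjacent digits in this block rotates the Bloch vector about $\bm\nu_{m_+}$ by any prescribed angle.
The angle is accurate to $\Or(\delta)$, and there is an additional operator error $\Or(\kappa/r_{m_+}^2)$.
Blocks of different passages are neither overlapping nor adjacent.

Fix $m\leq M$ and keep the passages that begin below $m-C\ell$.
For a large enough constant $C$, their blocks lie below $m$.
Label them $q=1,\dots,Q$ from the highest to the lowest, and write $\bm\nu_q^\pm$ for their axes at $m_\pm$.
By the first property and Eqs.~\eqref{eq:path_length} and \eqref{eq:nonresonant},
\begin{gather}\label{eq:sigma_sum}
\sum_q\sigma_q=\mu\kappa\ell m+\Or(\delta),\qquad
\sum_{q<Q}d(\bm\nu_q^-,\bm\nu_{q+1}^+)=\Or(\delta).
\end{gather}
We use no digits outside the blocks.
Since rotations are isometries, the operator errors add, and their sum is $\Or(\delta)$ by Eq.~\eqref{eq:nonresonant}.
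We may therefore treat block $q$ as an exact rotation about $\bm\nu_q^+$.

Let $\Theta_q$ be the distance of the Bloch vector from $\bm\nu_q^+$ when block $q$ is reached.
We choose the digits of that block to turn the vector to the azimuth opposite to $\bm\nu_q^-$.
If $\Theta_q+\sigma_q\leq\pi$, an exact turn would put the vector at distance $\Theta_q+\sigma_q$ from $\bm\nu_q^-$.
An azimuthal error $\Or(\delta)$ is equivalent to displacing $\bm\nu_q^-$ by $\Or(\delta\sigma_q)$.
Hence
\begin{gather}
\Theta_{q+1}\geq\Theta_q+\sigma_q-\Or(\delta\sigma_q)-d(\bm\nu_q^-,\bm\nu_{q+1}^+),
\end{gather}
where we set $\bm\nu_{Q+1}^+=\bm\nu_Q^-$.
If $\Theta_q+\sigma_q>\pi$ at some stage, we stop, because Eq.~\eqref{eq:confined} then places the vector within $\Or(\delta)$ of $-\zh$.
Otherwise, we sum over $q$ and use Eqs.~\eqref{eq:sigma_sum} and \eqref{eq:confined}.
In both cases, the chosen digits define a time $n<L_m$ with $\Theta(n)\geq\min\{\pi,\mu\kappa\ell m\}-\Or(\delta)$.
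Together with Eq.~\eqref{eq:upper}, this gives
\begin{gather}
\max_{n<L_m}\Theta(n)=\min\{\pi,\mu\kappa\ell m\}+\Or(\delta),\qquad m\leq M .
\end{gather}
Substituting $\Theta=2\arcsin\sqrt P$ and $\ln L_m=m\ln\phi+\Or(1)$ proves Eq.~\eqref{eq:envelope} at word lengths.
Monotonicity of $P_{\max}$ extends it to all $n$.

The growth of the maximum is invisible at the ends of the words.
Since $P(L_m)=|\bm u_m\times\zh|^2$, Eqs.~\eqref{eq:local_form}, \eqref{eq:confined}, and \eqref{eq:nonresonant} give
\begin{gather}\label{eq:word_ends}
\max_{m\leq M}P(L_m)=\Or(\delta^2),\qquad\theta\in I_\lambda .
\end{gather}
The population thus comes arbitrarily close to one inside the words while it is still small at every word end.
Lee and Kim found this contrast at the special momenta~\cite{lee2026}.
Equation~\eqref{eq:word_ends} shows that it is typical.

A first-order estimate, which is not part of the proof, explains the coefficient in Eq.~\eqref{eq:envelope}.
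The Bragg peak of order $b$, at a small detuning $\Delta_b$ from $2\theta$, contributes an oscillating amplitude of size $\kappa/(\pi|b\Delta_b|)$.
Treat $\Delta_b$ as uniform on $(-\pi,\pi]$, and keep the peaks with $|b|\lesssim n$ and $1/\ln n\lesssim|b\Delta_b|\lesssim1$.
Adding their magnitudes gives $(2/\pi^2)\kappa\ln n\ln\ln n$, and $\ln\ln n\simeq\ell$ at the waiting time.
The steering construction shows that some time does align these contributions, even when the total rotation is large.

\section{Commutator growth and the longest waiting time}
\label{sec:longest}

This section bounds the waiting time without excluding any momentum.
We introduce a quantity that measures how far the accessible states are from covering the Bloch sphere.
We then use the conserved commutator to show that this quantity must decrease at a definite rate until the target is reached.

Our second result is the following.
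\emph{There are absolute constants $c,C>0$ such that}
\begin{gather}\label{eq:uniform}
\ln\frac{\tau_{\rm F}}T\leq\frac{C}{\kappa\,(1-\mathcal P)^{3/2}}
\end{gather}
\emph{for all $0<\mathcal P<1$, all $0<\lambda\leq c\sqrt{1-\mathcal P}$, and all momenta with $\sin\theta\neq0$.}

For $m\geq1$, let $\mathcal V_m$ be the set of Bloch vectors $\mathcal U(n)^{-1}\zh$ with $0\leq n<L_m$.
These sets increase with $m$ and contain $\zh$.
The point labeled by $n$ lies at distance $\Theta(n)$ from $\zh$.
Because $w_{m+2}=w_{m+1}w_m$, we have $\mathcal U(L_{m+1}+n)=\mathcal U(n)U_{m+1}$ for $n<L_m$.
Applying this identity at $m$ and at $m+1$ gives
\begin{gather}\label{eq:copies}
\mathcal V_m\ \cup\ U_{m+1}^{-1}\mathcal V_m\ \cup\ U_{m+2}^{-1}\mathcal V_m\ \subset\ \mathcal V_{m+3}.
\end{gather}

Let $h_m(\bm v)=d(\bm v,\mathcal V_m)$, and let $\Phi_m$ be the average of $h_m$ over the sphere.
The sequence $\Phi_m$ is nonincreasing and lies in $[0,\pi/2]$.
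For a rotation $g$, define
\begin{gather}
\|g\|_m=\int\frac{d\bm v}{4\pi}\,\left|h_m(g\bm v)-h_m(\bm v)\right| .
\end{gather}
Rotation invariance of the measure gives $\|g^{-1}\|_m=\|g\|_m$ and $\|gg'\|_m\leq\|g\|_m+\|g'\|_m$.
For $g=U_{m+1}$ or $U_{m+2}$, Eq.~\eqref{eq:copies} shows that both $h_m(g\bm v)$ and $h_m(\bm v)$ are at least $h_{m+3}(\bm v)$.
Both functions have average $\Phi_m$, so $\|g\|_m\leq2(\Phi_m-\Phi_{m+3})$.
The group commutator $\Gamma$ of $U_{m+1}$ and $U_{m+2}$ therefore satisfies
\begin{gather}\label{eq:power}
\|\Gamma^s\|_m\leq8s\,(\Phi_m-\Phi_{m+3})
\end{gather}
for every positive integer $s$.

Take $s$ to be the integer nearest to $\pi/(4\arcsin\kappa)$, so that $s\leq1/\kappa$ for small $c$.
Then $\Gamma^s$ is a rotation by $\pm\pi+\Or(\lambda)$ about $\bm e$.
By Eq.~\eqref{eq:e_tilt}, it sends $\zh$ to within $\Or(\lambda)$ of $-\zh$.
Set $\alpha=2\arccos\sqrt{\mathcal P}\geq2\sqrt{1-\mathcal P}$.
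For small $c$, we obtain $d(\Gamma^s\zh,-\zh)\leq\alpha/4$.

Suppose that $P(n)<\mathcal P$ for all $n<L_m$.
Then every point of $\mathcal V_m$ is farther than $\alpha$ from $-\zh$.
For $\bm v$ within $\alpha/4$ of $\zh$, it follows that $h_m(\bm v)\leq\alpha/4$ and $h_m(\Gamma^s\bm v)\geq\alpha/2$.
This cap occupies a fraction $\sin^2(\alpha/8)$ of the sphere, so Eq.~\eqref{eq:power} yields
\begin{gather}
\Phi_m-\Phi_{m+3}\geq\frac{\kappa\alpha}{32}\sin^2\frac\alpha8 .
\end{gather}
The total decrease of $\Phi_m$ is at most $\pi/2$.
The supposition can therefore hold only up to a level $m=\Or(\kappa^{-1}\alpha^{-3})$, which proves Eq.~\eqref{eq:uniform}.

At the special momenta, $\kappa\ln(\tau_{\rm F}/T)$ tends to $3\ln\phi\arcsin\sqrt{\mathcal P}$ [Eq.~\eqref{eq:special}].
For fixed $\mathcal P$, the supremum of $\kappa\ln(\tau_{\rm F}/T)$ over momenta thus stays between two positive constants as $\lambda\to0$.
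Its typical value tends to zero as $1/\ell$ [Eq.~\eqref{eq:typical}].

\section{Conclusions}
\label{sec:conclusions}

We have determined how long a weak Fibonacci drive takes to excite a typical momentum sector.
The logarithm of this time is $\pi^2\arcsin\sqrt{\mathcal P}/[2\lambda|\sin\theta|\ln(1/\lambda)]$ to leading order.
Near resonances move the common axis of the word propagators back and forth.
These displacements cancel at word ends, but a suitable choice of Zeckendorf digits makes them add.
We have also shown that no momentum is slower than an exponential in $1/\kappa$.
The exactly solvable momenta of Ref.~\cite{lee2026} realize this slowest order.

The typical law is a statement in measure.
Its exceptional set depends on $\lambda$, and we make no claim about the limit $\lambda\to0$ at one prescribed momentum.
The corrections decay only as $\delta$, so Eq.~\eqref{eq:typical} should not be read as a numerical prediction at moderate kick strengths.
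It also concerns record populations and does not describe time averages.

The optimal constant in Eq.~\eqref{eq:uniform} and the distribution of the corrections to Eq.~\eqref{eq:typical} remain open.
The golden ratio cancels from the final coefficient, which suggests that the same law may hold for other Sturmian sequences with bounded continued-fraction digits.

\appendix

\section{Conserved commutator}
\label{app:commutator}

The recursion in Eq.~\eqref{eq:recursion} is invertible, so it defines $U_m$ for all integers $m$.
Let $\bm c_m=\bm u_{m-1}\times\bm u_m$.
Quaternion multiplication gives
\begin{gather}\label{eq:vector_recursion}
U_{m-1}U_m-U_mU_{m-1}=2\bm c_m,\qquad
\bm u_{m+1}=x_{m-1}\bm u_m+x_m\bm u_{m-1}+\bm c_m .
\end{gather}
Inserting $U_{m+1}=U_{m-1}U_m$ into the first relation at level $m+1$ gives $\bm c_{m+1}=-\bm c_mU_m$.
Thus $|\bm c_m|$ is constant.
The initial vectors are
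\begin{gather}
\bm u_0=(\sin\lambda\cos\theta,-\sin\lambda\sin\theta,\cos\lambda\sin\theta),\qquad \bm u_1=\zh\sin\theta .
\end{gather}
They give $\bm c_1=-\sin\lambda\sin\theta\,(\sin\theta,\cos\theta,0)$ and hence Eq.~\eqref{eq:kappa}.

Define $D_m=\bm c_mU_{m+1}^{-1}$.
This quaternion has norm $\kappa$ and real part $\bm c_m\cdot\bm u_{m+1}=\kappa^2$.
Using $U_mU_{m-1}=U_{m+1}-2\bm c_m$, we find
\begin{gather}
D_{m+1}=-\bm c_m(U_mU_{m-1})^{-1}=-\bm c_m\left(U_{m+1}^{-1}+2\bm c_m\right)=2\kappa^2-D_m .
\end{gather}
Therefore,
\begin{gather}\label{eq:D}
D_m=\kappa^2+(-1)^m\kappa\sqrt{1-\kappa^2}\,\bm e
\end{gather}
for a unit vector $\bm e$ independent of $m$.
The group commutator is $U_mU_{m-1}U_m^{-1}U_{m-1}^{-1}=1-2D_m=\exp[-2(-1)^m\bm e\arcsin\kappa]$, as stated in Sec.~\ref{sec:model}.
The explicit form of $\bm c_1$ also shows that $d\bm e/d\theta=\Or(1)$ for small $\lambda$.

Set $\tilde\kappa=\kappa/\sqrt{1-\kappa^2}$.
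Suppose that $W=x+\bm w$ is a quaternion for which $D_mW$ has zero real part.
Multiplying out with Eq.~\eqref{eq:D} gives
\begin{gather}\label{eq:W}
\bm e\cdot\bm w=(-1)^m\tilde\kappa x,\qquad \bm e\cdot(D_mW)=(-1)^m\tilde\kappa x .
\end{gather}
We apply this twice.
For $W=U_{m+1}$, the product is $\bm c_m$.
For $W=U_{m+1}U_{m-1}^{-1}$, whose real part is $x_m$, the product is $\bm c_mU_{m-1}^{-1}=U_{m-1}\bm c_m=\bm u_{m-1}\times\bm u_{m+1}$.
Here we used that $\bm c_m$ anticommutes with $\bm u_{m-1}$.

Identify the plane perpendicular to $\bm e$ with $\mathbb C$, oriented by $\bm e$, with the positive real axis along the projection of $\zh$.
Let $z_m$ be the projection of $\bm u_m$.
Equation~\eqref{eq:W} then gives
\begin{gather}\label{eq:planar}
\bm e\cdot\bm u_{m+1}=(-1)^m\tilde\kappa x_{m+1},\qquad
\operatorname{Im}(z_{m-1}^*z_m)=(-1)^m\tilde\kappa x_{m+1},\qquad
\operatorname{Im}(z_{m-1}^*z_{m+1})=(-1)^m\tilde\kappa x_m .
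\end{gather}
At $m=0$, the first relation gives $|\bm e\cdot\zh|=\tilde\kappa|\cot\theta|\leq\tan\lambda$, which is Eq.~\eqref{eq:e_tilt}.

\section{Motion of the common axis}
\label{app:axis}

Let $R_m^2=|\bm u_m|^2+|\bm u_{m-1}|^2$.
Equation~\eqref{eq:vector_recursion} and the inverse recursion show that $R_{m+1}\asymp R_m$.
In this appendix, we fix a level at which $\kappa/R_m^2$ is small and write $R=R_m$.

Define
\begin{gather}
Z_m=z_m^2+z_{m-1}^2,\qquad\psi_m=\tfrac12\arg Z_m ,
\end{gather}
and let $\bm\nu_m$ be the unit vector represented by $\exp(i\psi_m)$.
Write $\exp(-i\psi_m)(z_m,z_{m-1})=p+iq$ with $p,q\in\mathbb R^2$.
The definition of $\psi_m$ means that $p\cdot q=0$ and $|Z_m|=|p|^2-|q|^2$.
Equation~\eqref{eq:planar} gives $|p||q|=|\det(p,q)|\leq\tilde\kappa$ and $|p|^2+|q|^2=R^2-\Or(\kappa^2)$.
Hence $|q|=\Or(\kappa/R)$ and $|Z_m|=R^2+\Or(\kappa)$.
The components of $\bm u_m$ and $\bm u_{m-1}$ perpendicular to $\bm\nu_m$ are therefore $\Or(\kappa/R)$.

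Define $X_m=(a_m,b_m)$ by
\begin{gather}\label{eq:angles}
a_m=\arg(x_m+i\bm u_m\cdot\bm\nu_m),\qquad b_m=\arg(x_{m-1}+i\bm u_{m-1}\cdot\bm\nu_m),
\end{gather}
and abbreviate these angles as $a,b$.
Then
\begin{gather}\label{eq:normal_form}
U_m=\exp(a\bm\nu_m)+\Or(\kappa/R),\qquad U_{m-1}=\exp(b\bm\nu_m)+\Or(\kappa/R),\qquad
R^2=\sin^2a+\sin^2b+\Or(\kappa).
\end{gather}
Multiplication gives the same approximation for $U_{m+1}$ and $U_{m+2}$, with angles $a+b$ and $2a+b$.
It follows that
\begin{gather}
\exp(-2i\psi_m)Z_{m+1}=\sin^2a+\sin^2(a+b)+\Or(\kappa),
\end{gather}
where the leading term is $\asymp R^2$.
We choose the branch of $\psi_{m+1}$ nearest to $\psi_m$ and obtain $\psi_{m+1}-\psi_m=\Or(\kappa/R^2)$.
Replacing $\bm\nu_m$ by $\bm\nu_{m+1}$ in $\exp(a\bm\nu_m)$ or $\exp[(a+b)\bm\nu_m]$ costs $\Or(\kappa/R)$, because both sines are $\Or(R)$.
With the branch of $X_{m+1}$ nearest to $AX_m$, we thus have
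\begin{gather}\label{eq:pseudo_orbit}
X_{m+1}=AX_m+\Or(\kappa/R).
\end{gather}

To find the leading axis step, expand $Z_m^*Z_{m+1}$ and use $\operatorname{Im}(w^2)=2\operatorname{Re}w\operatorname{Im}w$.
Equation~\eqref{eq:planar} gives the exact identity
\begin{gather}
\operatorname{Im}(Z_m^*Z_{m+1})=2(-1)^m\tilde\kappa\left[x_{m+1}\operatorname{Re}(z_{m-1}^*z_m)+x_m\operatorname{Re}(z_{m-1}^*z_{m+1})-x_{m+2}\operatorname{Re}(z_m^*z_{m+1})\right].
\end{gather}
Inserting the approximations above changes the bracket by $\Or(\kappa)$.
After division by $|Z_m||Z_{m+1}|$, we obtain
\begin{gather}
\psi_{m+1}-\psi_m=(-1)^m\kappa\,G(X_m)+\Or(\kappa^2/R^4),\label{eq:exact_step}\\
G(a,b)=\frac{\cos(a+b)\sin a\sin b+\cos a\sin b\sin(a+b)-\cos(2a+b)\sin a\sin(a+b)}{(\sin^2a+\sin^2b)\,[\sin^2a+\sin^2(a+b)]}.\label{eq:G}
\end{gather}
The function $G$ is $\pi$-periodic in both variables and is singular only at the origin of the torus.
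At distance $r$ from the origin, $G=\Or(r^{-2})$ and $\nabla G=\Or(r^{-3})$.

Introduce the orthonormal coordinates
\begin{gather}
\xi=\frac{\phi a+b}{\sqrt{1+\phi^2}},\qquad\zeta=\frac{\phi b-a}{\sqrt{1+\phi^2}} .
\end{gather}
The matrix $A$ multiplies $\xi$ by $\phi$ and $\zeta$ by $-1/\phi$.
Near the origin, the numerator of $G$ is $b^2+ab-a^2+\Or(r^4)$, and $b^2+ab-a^2=\sqrt5\,\xi\zeta$.
Therefore,
\begin{gather}\label{eq:G_local}
G=\frac{\sqrt5\,\xi\zeta}{(\xi^2+\zeta^2)(\phi^2\xi^2+\phi^{-2}\zeta^2)}+\Or(1).
\end{gather}
The angular integral of the magnitude of the leading term is
\begin{gather}
\int_0^{2\pi}\frac{\sqrt5\,|\cos y\sin y|\,dy}{\phi^2\cos^2y+\phi^{-2}\sin^2y}
=2\sqrt5\int_0^1\frac{dv}{\phi^2-\sqrt5\,v}=8\ln\phi .
\end{gather}
Since the torus has area $\pi^2$, the average of $|G|$ with the disk $r<s$ removed is
\begin{gather}\label{eq:truncated_mean}
\frac1{\pi^2}\int_{r>s}|G|\,da\,db=2\mu\ln\frac1s+\Or(1).
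\end{gather}

\section{Statistics of the free orbit}
\label{app:statistics}

Write $G_j=G(X^0_j)$.
We show that the following estimates hold for all $\bar\theta\in I$ outside a set of measure $\Or(\delta)$, simultaneously for all $m\leq M$:
\begin{gather}
r_m\geq\rho,\label{eq:stat1}\\
\sum_{j\leq M}r_j^{-1}+\sum_{j\leq M,\ r_j\geq\delta}r_j^{-2}=\Or(\delta M\ell),\label{eq:stat2}\\
\sum_{j\leq M}r_j^{-2}=\Or(M\ell),\qquad
\sum_{j\leq m}|G_j|=\mu\ell m+\Or(\delta M\ell),\qquad
\sum_{j\leq m}(-1)^jG_j=\Or(\delta M\ell).\label{eq:stat3}
\end{gather}
We call such a phase $\bar\theta$ regular.

First consider an orbit of $A$ whose starting point is uniform on the torus.
Every point of this orbit is uniform.
The probability that some $r_j$ with $j\leq M$ falls below $2\rho$ is $\Or(M\rho^2)=\Or(\delta)$.
The sum in Eq.~\eqref{eq:stat2}, even with the threshold lowered to $\delta/2$, has mean $\Or(M\ln\ell)=\Or(\delta^2M\ell)$.
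Markov's inequality gives that estimate except with probability $\Or(\delta)$.

Let $f$ be any of $r^{-2}$, $|G|$, and $G$.
Fix a Lipschitz function $\chi$ with values in $[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$.
Set $s=\sqrt{\ell/M}$ and $\tilde f=f\chi(r/s)$.
The sum of $r_j^{-2}$ over levels with $\rho\leq r_j\leq2s$ has mean $\Or(M\ln\ell)$.
By Markov's inequality again, replacing $f$ by $\tilde f$ changes every sum in Eq.~\eqref{eq:stat3} by $\Or(\delta M\ell)$, except with probability $\Or(\delta)$.

The truncated function is Lipschitz, with $\|\tilde f\|_2^2=\Or(s^{-2})$ and $\|\nabla\tilde f\|_2^2=\Or(s^{-4})$.
Let $\hat f(\bm p)$, $\bm p\in\mathbb Z^2$, be its Fourier coefficients.
Since $A$ is symmetric, the covariance at lag $j$ is bounded by $\sum_{\bm p\neq0}|\hat f(\bm p)||\hat f(A^j\bm p)|$.
For $\bm p\neq0$,
\begin{gather}
|\bm p|\,|A^j\bm p|\geq\phi^j|\xi(\bm p)\zeta(\bm p)|=\phi^j\,\frac{|p_2^2+p_1p_2-p_1^2|}{\sqrt5}\geq\frac{\phi^j}{\sqrt5}.
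\end{gather}
The Cauchy--Schwarz inequality therefore bounds the covariance by $\Or(\min\{s^{-2},\phi^{-j}s^{-4}\})$.
Its sum over lags is $\Or(\ell s^{-2})=\Or(M)$.
A sum of at most $M$ values of $\tilde f$, with or without alternating signs, thus has variance $\Or(M^2)$.

By Chebyshev's inequality, such a sum deviates from its mean by more than $\delta M\ell$ with probability $\Or(\delta^{-2}\ell^{-2})$.
We apply this at $\Or(1/\delta)$ values of $m$, including $M$, spaced by at most $\delta M$.
The total failure probability is $\Or(\delta^{-3}\ell^{-2})=\Or(\delta)$.
Equation~\eqref{eq:truncated_mean} and $\ln(1/s)=\ell/2+\Or(\ln\ell)$ show that the truncated $|G|$ has mean $\mu\ell+\Or(\ln\ell)$.
The truncated $r^{-2}$ has mean $\Or(\ell)$.
The whole alternating sum has mean $\Or(\ell)$, since the means of its terms cancel in pairs.
This proves Eq.~\eqref{eq:stat3} at the chosen values of $m$.
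Between two such values, the sum of $|G_j|$ increases by $\Or(\delta M\ell)$, which also bounds the change in the alternating sum.
Hence Eq.~\eqref{eq:stat3} holds for all $m\leq M$.

We now pass to the line of starting points $(\bar\theta,\bar\theta)$.
Choose $m_0=\Or(\ell)$ with $\phi^{-m_0}\leq\delta\rho$, and let $\bm e_\zeta$ be the unit contracting eigenvector of $A$.
For $(\bar\theta,y)$ uniform on $I\times[0,1]$, the point $A^{m_0}[(\bar\theta,\bar\theta)+y\bm e_\zeta]$ has a bounded density on the torus.
By Fubini's theorem, for all $\bar\theta$ outside a set of measure $\Or(\delta)$, some $y$ gives an orbit obeying the estimates just proved.
That orbit stays within $\delta\rho$ of $X^0_j$ for $j>m_0$.
The corresponding distances agree up to a factor $1+\Or(\delta)$, and the values of $G$ agree up to $\Or(\delta r_j^{-2})$.
The estimates therefore hold for the part of the free orbit with $j>m_0$.

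For $j\leq m_0$, we have $r_j\geq\operatorname{dist}(L_j\bar\theta,\pi\mathbb Z)\geq\ell^{-2}$ outside a set of total measure $\Or(m_0\ell^{-2})=\Or(\delta)$.
These levels satisfy Eq.~\eqref{eq:stat1} and contribute only $\Or(\ell^5)$ to each sum.
This completes the proof of Eqs.~\eqref{eq:stat1}--\eqref{eq:stat3}.

\section{From free to kicked dynamics}
\label{app:shadow}

The errors in Eq.~\eqref{eq:pseudo_orbit} are amplified by $A$, so the kicked orbit does not follow the free orbit with the same phase.
We adapt the shadowing argument for hyperbolic maps~\cite{katok1995} to find a nearby phase that it does follow.
We then show that this change of phase preserves large measure.

For every $\theta\in I$, we have $R_1\geq|\sin\theta|$.
We can choose the initial branches so that $\psi_1=\Or(\lambda)$, $\bm\nu_1=\zh+\Or(\lambda)$, and $X_1=(\theta,\theta)+\Or(\lambda)$.
Consider the relatively open set of $\theta$ on which $R_j>\rho/8$ for all $j\leq m$.
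There, $\kappa/R_j^2=\Or(\delta)$, so Appendix~\ref{app:axis} defines $X_1,\dots,X_{m+1}$ as smooth functions of $\theta$.
We switch off the errors outside this set by defining
\begin{gather}
\hat X_1=X_1,\qquad
\hat X_{m+1}=A\hat X_m+\left[\min_{j\leq m}\chi(8R_j/\rho)\right](X_{m+1}-AX_m).
\end{gather}
The last term is understood as zero wherever its prefactor vanishes.
Each $\hat X_m$ is continuous on all of $I$, and $\hat X_{m+1}=A\hat X_m+\Or(\lambda/\rho)$.

Let $\bar\theta(\theta)$ be the first component of $\hat X_M$ divided by $L_M$.
Set $Y_m=\hat X_m-\bar\theta\,(L_m,L_{m-1})$, with coordinates $(\xi_m,\zeta_m)$.
Summing the errors backward for $\xi$ and forward for $\zeta$ gives
\begin{gather}
|\xi_m|\leq\phi^{m-M}|\xi_M|+\Or(\lambda/\rho),\qquad
|\zeta_m|\leq\phi^{1-m}|\zeta_1|+\Or(\lambda/\rho).
\end{gather}
The first component of $Y_M$ vanishes, so $|\xi_M|\leq|\zeta_M|$.
Also, $Y_1=(\theta-\bar\theta)(1,1)+\Or(\lambda)$, so $|\zeta_1|\leq|\xi_1|+\Or(\lambda)$.
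Combining these inequalities gives $|\zeta_1|\leq\phi^{2-2M}|\zeta_1|+\Or(\lambda/\rho)$.
Consequently,
\begin{gather}\label{eq:shadow}
Y_m=\Or(\lambda/\rho)=\Or(\delta\rho)\quad(m\leq M),\qquad\bar\theta(\theta)=\theta+\Or(\delta\rho).
\end{gather}

We define $I_\lambda$ as the set of $\theta\in I$ for which $\bar\theta(\theta)$ is regular.
For such $\theta$, the errors are never switched off.
Indeed, suppose that $R_j\geq\rho/4$ for all $j<m$.
Then $\hat X_m=X_m$, and Eqs.~\eqref{eq:normal_form}, \eqref{eq:stat1}, and \eqref{eq:shadow} give
\begin{gather}
\frac2\pi\,r_m\,[1-\Or(\delta)]\leq R_m\leq r_m\,[1+\Or(\delta)].
\end{gather}
In particular, $R_m\geq\rho/2$, which continues the induction.
Thus $X_m=X^0_m+\Or(\delta\rho)$ and $R_m\asymp r_m$ for all $m\leq M$.

Equation~\eqref{eq:local_form} now follows from Eq.~\eqref{eq:normal_form}.
Equation~\eqref{eq:axis_step} follows from Eq.~\eqref{eq:exact_step}, the bound on $\nabla G$, and $\kappa/r_m^2=\Or(\delta)$.
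Multiplying Eqs.~\eqref{eq:stat2} and \eqref{eq:stat3} by $\kappa$ and using Eq.~\eqref{eq:axis_step} gives Eqs.~\eqref{eq:path_length}--\eqref{eq:nonresonant}.

It remains to estimate the measure of $I_\lambda$.
Near each point of $I_\lambda$, we have $\bar\theta=a_M/L_M$, and this function is smooth.
Let a prime denote $d/d\theta$.
The operator $U_m$ contains $L_m$ free steps, each with a derivative of norm one, so
\begin{gather}
|U_m'|\leq L_m .
\end{gather}
The frame in the plane perpendicular to $\bm e$ has a bounded derivative.
It follows that $Z_M'=\Or(R_ML_M)$ and $\bm\nu_M'=\Or(L_M/R_M)$.
Since $\bm\nu_M'$ is perpendicular to $\bm\nu_M$,
\begin{gather}
\bm u_M\cdot\bm\nu_M'=\Or(\kappa L_M/R_M^2)=\Or(\delta L_M).
\end{gather}
The number $x_M+i\bm u_M\cdot\bm\nu_M$ therefore has a derivative of modulus at most $L_M[1+\Or(\delta)]$.
Its own modulus is $1-\Or(\delta)$.
By Eq.~\eqref{eq:angles}, $|\bar\theta'|\leq1+\Or(\delta)$ on $I_\lambda$.

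The map $\bar\theta(\theta)$ is continuous and moves the endpoints of $I$ by $\Or(\delta\rho)$.
It therefore takes every regular value, apart from those within $\Or(\delta\rho)$ of the endpoints.
Writing $|\cdot|$ for Lebesgue measure, we conclude that
\begin{gather}
|I|-\Or(\delta)\leq|\bar\theta(I_\lambda)|\leq\int_{I_\lambda}|\bar\theta'|\,d\theta\leq[1+\Or(\delta)]\,|I_\lambda| .
\end{gather}
Hence $|I\setminus I_\lambda|=\Or(\delta)$.

\section{Passages and steering}
\label{app:steering}

Fix $\theta\in I_\lambda$ and a passage $m_-\leq j<m_+$.
The first level belongs to no passage, because $r_1\geq|\sin\bar\theta|$.
Both $A$ and $A^{-1}$ have norm $\phi$, so $r_j$ changes by at most a factor $\phi$ per level.
From $m_-$ through $m_+$, the representatives of $X^0_j$ nearest to the origin form an orbit of $A$ in the plane.
At the middle of the passage, $|\xi|$ or $|\zeta|$ is at least $\rho/\sqrt2$.
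The orbit thus leaves the disk $r<\delta$ within $\Or(\ell)$ levels, either forward or backward.
The passage therefore has length $\Or(\ell)$.

The product $(-1)^j\xi\zeta$ is constant along the passage.
By Eqs.~\eqref{eq:axis_step} and \eqref{eq:G_local}, each axis step is a term of one fixed sign plus an error $\Or(\kappa+\delta\kappa/r_j^2)$.
Summed over all levels, these errors give $\Or(\kappa M+\delta\kappa M\ell)=\Or(\delta)$.
This proves the first property used in Sec.~\ref{sec:typical}.

For the second property, let $X$ be the planar representative at level $m_+$, with coordinates $(\xi,\zeta)$.
Its norm lies in $[\delta,\phi\delta)$ and exceeds the norm at the preceding level.
The latter condition is equivalent to $|\xi|>\phi|\zeta|$.
Both components of $X$ therefore have the sign of $\xi$.
Let $\gamma_i$ be the magnitude of the first component of $A^iX$.
These numbers satisfy
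\begin{gather}
\gamma_{i+1}=\gamma_i+\gamma_{i-1}\quad(i\geq0),\qquad
\gamma_i\asymp\delta\phi^i\quad(i\geq0),\qquad
L_{m_++i}\,\bar\theta\equiv\operatorname{sgn}(\xi)\,\gamma_i\pmod\pi .
\end{gather}
Let $h=\Or(\ln\ell)$ be the first index with $\gamma_h>\pi$.
The steering block consists of the levels $m_++i$ with $0\leq i<h$.
We need it only when $m_++h+1\leq M$.

As long as $|A^iX|\leq\pi/2$, we have $r_{m_++i}=|A^iX|$.
Only a bounded number of further levels remain up to $i=h+1$, and $r_j$ stays bounded below on them.
Hence
\begin{gather}\label{eq:block}
r_{m_++i}\geq\delta,\qquad r_{m_++i}\asymp\delta\phi^i\qquad(0\leq i\leq h+1).
\end{gather}
The next passage, and therefore the next block, begins above level $m_++h+1$.

Given a target in $[0,\pi]$, subtract the largest $\gamma_i$ that does not exceed it, and repeat until the remainder is below $\gamma_0$.
After $\gamma_i$ is subtracted, the remainder is below $\gamma_{i+1}-\gamma_i=\gamma_{i-1}$.
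The selected indices are thus nonadjacent, and their sum approximates the target within $\gamma_0=\Or(\delta)$.

Finally, Eqs.~\eqref{eq:axis_step} and \eqref{eq:block} give $\bm\nu_{m_++i}=\bm\nu_{m_+}+\Or(\kappa/\delta^2)$ throughout the block.
Since $|\sin a_{m_++i}|=\Or(\delta\phi^i)$, Eq.~\eqref{eq:local_form} gives
\begin{gather}
U_{m_++i}=\exp(a_{m_++i}\,\bm\nu_{m_+})+\Or\!\left(\delta\phi^i\,\frac\kappa{\delta^2}+\frac{\kappa}{\delta\phi^i}\right).
\end{gather}
Both errors sum geometrically over $i<h$, to a total $\Or(\kappa/\delta^2)=\Or(\kappa/r_{m_+}^2)$.
Up to this error, the product over the selected digits is $\exp(a\bm\nu_{m_+})$ with $a\equiv\operatorname{sgn}(\xi)\sum_i\gamma_i+\Or(h\delta\rho)$ modulo $\pi$.
The Bloch rotation angle $2a$ can therefore be placed within $\Or(\delta)$ of any prescribed angle.
This proves the second property and completes the derivation of Eq.~\eqref{eq:envelope}.

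\begin{thebibliography}{99}
\bibitem{kohmoto1983} M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. \textbf{50}, 1870 (1983).
\bibitem{sutherland1986} B. Sutherland, Phys. Rev. Lett. \textbf{57}, 770 (1986).
\bibitem{luck1988} J. M. Luck, H. Orland, and U. Smilansky, J. Stat. Phys. \textbf{53}, 551 (1988).
\bibitem{dumitrescu2018} P. T. Dumitrescu, R. Vasseur, and A. C. Potter, Phys. Rev. Lett. \textbf{120}, 070602 (2018).
\bibitem{ghosh2024} S. Ghosh, S. Bhattacharjee, and S. Bandyopadhyay, \emph{Slow relaxation of quasi-periodically driven integrable quantum many-body systems}, arXiv:2404.06667.
\bibitem{nandy2018} S. Nandy, A. Sen, and D. Sen, Phys. Rev. B \textbf{98}, 245144 (2018).
\bibitem{maity2019} S. Maity, U. Bhattacharya, A. Dutta, and D. Sen, Phys. Rev. B \textbf{99}, 020306 (2019).
\bibitem{pilatowsky2023} S. Pilatowsky-Cameo, C. B. Dag, W. W. Ho, and S. Choi, Phys. Rev. Lett. \textbf{131}, 250401 (2023).
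\bibitem{peng2026} Y. Peng, \emph{Moment-selective quantum designs in aperiodic temporal ensembles}, arXiv:2609.13371.
\bibitem{lee2026} S. Lee and K.-M. Kim, \emph{Spectral and dynamical properties of quasiperiodically kicked staggered chains}, arXiv:2611.27455.
\bibitem{kesten1964} H. Kesten, \emph{The discrepancy of random sequences $\{kx\}$}, Acta Arith. \textbf{10}, 183 (1964).
\bibitem{borda2023} B. Borda, \emph{Limit laws of maximal Birkhoff sums for circle rotations via quantum modular forms}, arXiv:2303.07796.
\bibitem{damanik2009} D. Damanik and A. Gorodetski, Nonlinearity \textbf{22}, 123 (2009).
\bibitem{khintchine1935} A. Khintchine, Compositio Math. \textbf{1}, 361 (1935).
\bibitem{zeckendorf1972} E. Zeckendorf, Bull. Soc. Roy. Sci. Li\`ege \textbf{41}, 179 (1972).
\bibitem{katok1995} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995).
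\end{thebibliography}

\end{document}
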